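# Exact weak-coupling boundary between Cooper pairs and Cooper trimers in a one-dimensional Fermi gas with coexistent $s$- and $p$-wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the competition between Cooper pairs and Cooper trimers above inert Fermi seas in a one-dimensional two-component gas with interspecies $s$-wave and intraspecies $p$-wave attraction. Earlier phase diagrams were computed numerically at a finite momentum cutoff. We remove the cutoff and treat all total momenta of the trimer analytically. At weak coupling, the ratio of trimer to pair energy tends to a universal function of the mass ratio and of the ratio of the two pair energies. For mass ratios up to two, we prove that the $s$-wave pair region survives against trimers of every momentum. Its boundary is $1/(k_{\rm F}a_p)=-k_{\rm F}a_s+g_0+o(1)$, where $g_0$ depends only on the mass ratio. Above a finite mass ratio, in contrast, no pair region remains at any coupling.

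## I. INTRODUCTION

An arbitrarily weak attraction binds two fermions above a Fermi sea [1]. When several attractive channels coexist, larger clusters can compete with these pairs. Ultracold atoms are well suited to this question, since their interactions are tunable [2] and even- and odd-wave interactions have been observed together in a quasi-one-dimensional gas [3]. The Cooper problem has accordingly been extended to three particles [4–6].

In vacuum, the one-dimensional problem of two identical particles and a third one is well understood [7]. In particular, two noninteracting heavy fermions and a light particle with contact attraction form a trimer for every mass ratio above unity.

The in-medium problem with $s$- and $p$-wave attraction was studied for equal masses in Ref. [8], and for masses $m_a=2m_b$ in Ref. [9]. For trimers at rest, these works found regions of $s$-wave pairs, $p$-wave pairs and trimers, with cutoff-dependent boundaries.

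The closest work is Ref. [10], which lets the trimer move and also studies quartets. It shows with a trial state that a trimer of momentum $k_{\rm F}$ removes the $p$-wave pair region. At $m_a/m_b=2$ and cutoff $\Lambda=10k_{\rm F}$, it finds numerically a reduced $s$-wave pair region, whose boundary it follows down to $1/(k_{\rm F}a_s)=0.61$.

These calculations do not determine whether the remaining pair region survives at weak coupling, where all binding energies are exponentially small, or at other mass ratios. Survival requires a lower bound on the three-body energy at every total momentum, which no trial state can supply.

In this paper, we obtain the following results. We write $g_s=1/(k_{\rm F}a_s)>0$ and $g_p=1/(k_{\rm F}a_p)$, and take $m_a\ge m_b$.

1. At each total momentum, the energy of a trimer lying below the pairs converges as $\Lambda\to\infty$. No three-body parameter is needed.
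2. For every mass ratio, the weak-coupling trimer energy is given by a universal problem with linear dispersion [Eq. (13)].
3. For $m_a/m_b\le2$, the $s$-wave pair region extends to arbitrarily weak coupling, with boundary $g_p=-1/g_s+g_0+o(1)$ [Eq. (18)].
4. There is a finite $\nu_0$ such that, for $m_a/m_b>\nu_0$, a trimer lies below all pairs at every $g_s$ and $g_p$.

Section II sets up the model and the variational problem. Section III derives the phase diagram, and Sec. IV gives a summary. Technical estimates are proved in the Appendixes. We set $\hbar=1$.

## II. THEORETICAL FRAMEWORK

We use the model of Ref. [9], with the cutoff on relative momenta adopted in Ref. [10]:

$$H=\sum_{k,i}\frac{k^2-k_{\rm F}^2}{2m_i}c^\dagger_{k,i}c_{k,i}+U_s\sum_QS_Q^\dagger S_Q+\sum_{Q,i}\frac{U_i}{2}A_{Q,i}^\dagger A_{Q,i}. \tag{1}$$

Here $i=a,b$ and $A_{Q,i}=\sum_{|p|<\Lambda}p\,c_{Q/2-p,i}c_{Q/2+p,i}$. The operator $S_Q$ annihilates an $ab$ pair of total momentum $Q$, summed over relative momenta below $\Lambda$. The couplings are

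$$U_s=-\frac1{m_ra_s},\qquad \frac1{U_i}=\frac{m_i}{2a_p}-\frac{m_i\Lambda}{\pi},$$

with $m_r$ the reduced mass. The added particles are restricted to $|k|>k_{\rm F}$.

From now on $k_{\rm F}=m_r=1$. For the $iij$ trimer we define

$$u=\frac{m_r}{m_i},\qquad \bar u=\min(u,1-u),\qquad \varepsilon_k=\frac{k^2-1}{2},\qquad \delta_k=|k|-1.$$

Thus $u=u_a\le1/2$ for $aab$ and $u=u_b=1-u_a$ for $abb$. Positive constants $c$ and $C$ depend only on $u$ unless stated otherwise.

To describe the pairs, let

$$f(z,k_0)=\int_{k_0}^\infty\frac{dk}{k^2-1+z},\qquad f(z)=f(z,1),\qquad I(B)=4f(2B).$$

For $z<1$ we have $f(z,k_0)=(2\gamma)^{-1}\ln[(k_0+\gamma)/(k_0-\gamma)]$ with $\gamma=\sqrt{1-z}$. At $\Lambda=\infty$, the binding energies $B_s$ of the $ab$ pair and $B_p$ of the $ii$ pair at rest are the unique solutions of

$$I(B_s)=\frac{2\pi}{g_s},\qquad 2\Big(1-\frac{B_p}{u}\Big)f\Big(\frac{B_p}{u}\Big)=2-\pi g_p. \tag{2}$$

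In particular $B_p\propto u$. Since $f(z)=\frac12\ln(4/z)+O(z\ln z)$, at weak coupling

$$B_s\simeq2e^{-\pi/g_s},\qquad B_p\simeq4u\,e^{\pi g_p-2}. \tag{3}$$

For the trimer, let $k_1,k_2$ be the momenta of the identical atoms and $k_3$ that of the third. Put $K=k_1+k_2+k_3$, $p=(k_1-k_2)/2$ and $\theta_l=\theta(|k_l|-1)$. The free propagator at energy $-B$ is

$$G=\frac{\theta_1\theta_2\theta_3}{B+T},\qquad T=u\varepsilon_{k_1}+u\varepsilon_{k_2}+(1-u)\varepsilon_{k_3}.$$

The variational equation gives a wave function $G\Xi$, where

$$\Xi=\frac{F(k_1)-F(k_2)}{\sqrt2}+p\,\Gamma(k_3)$$

and each term carries the cutoff function of its pair.

For large $\Lambda$ both interactions are attractive, so the three-body Hamiltonian has the form $T-Z^\dagger Z$. The Birman–Schwinger principle states that $T+B-Z^\dagger Z\ge0$ if and only if $1-ZGZ^\dagger\ge0$. Hence there is a state below $-B$ exactly when

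$$\mathcal M_{K,B}=\frac{2\pi}{|U_s|}\int F^2+\frac{2\pi}{|U_i|}\int\Gamma^2-\iint G\,\Xi^2 \tag{4}$$

is negative for some real $\Phi=(F,\Gamma)$. Expanding the square and letting $\Lambda\to\infty$, we obtain

$$\mathcal M_{K,B}=\int d_sF^2+\int d_p\Gamma^2+\langle\Phi,W\Phi\rangle, \tag{5}$$

$$\langle\Phi,W\Phi\rangle=\iint G\,F(k_1)F(k_2)-2\sqrt2\iint pG\,F(k_1)\Gamma(k_3),$$

$$d_s(k_1)=\frac{2\pi}{g_s}-\int dk_2\,G,\qquad d_p(k_3)=-\frac{\pi g_p}{u}+\int dp\Big(\frac1u-p^2G\Big).$$

The stationarity conditions of Eq. (5) are the Skorniakov–Ter-Martirosian equations [11] of this model.

Let $Q$ be the momentum of the interacting pair. Put $B'=B+u\varepsilon_{k_1}$ and $B''=B+(1-u)\varepsilon_{k_3}$. For $|Q|\le2$ the two blocked intervals of relative momentum overlap, and

$$d_s=\frac{2\pi}{g_s}-2\sum_{\alpha=u,\,1-u}f\big(2B'+u(1-u)Q^2,\ 1+\alpha|Q|\big), \tag{6}$$

$$u\,d_p=2-\pi g_p+|Q|-2(1-z)f\Big(z,\,1+\frac{|Q|}2\Big),\qquad z=\frac{B''}u+\frac{Q^2}4. \tag{7}$$

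Appendix A proves that, for all $Q$ and $B\ge\max(B_s,B_p)$,

$$d_s\ge I(B_s)-I(B'),\qquad u\,d_p\ge\ln\frac{B''}{B_p},\qquad \|W\|\le C. \tag{8}$$

The first two bounds show that each pair is lowest at rest.

Equation (4) shows that $\mathcal M$ increases with $B$ and decreases with $g_p$. We define $B_3(K)$ as the supremum of the $B$ for which $\mathcal M_{K,B}$ takes a negative value, and $B_3=\sup_KB_3(K)$. An atom at a Fermi point costs no energy, so $B_3\ge\max(B_s,B_p)$.

When $B_3(K)>\max(B_s,B_p)$, Appendix A shows that it is the binding energy of a true bound state and is the limit of the finite-cutoff values. This is result 1. It differs from the case of three identical $p$-wave fermions, whose field theory needs a three-body coupling [12].

## III. RESULTS AND DISCUSSION

### A. General structure of the phase diagram

We will repeatedly use

$$\phi_\tau(\delta)=\frac{\theta(\delta-\tau^2)\theta(\tau-\delta)}{\delta\ln(1/\tau)},\qquad\int\phi_\tau=1,\qquad\int\delta\,\phi_\tau^2=\frac1{\ln(1/\tau)}. \tag{9}$$

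As $\tau\to0$, this function acts as a delta function but costs nothing where the diagonal term vanishes linearly. The same logarithm underlies weak binding in two dimensions [13].

We first check that the removal of the $p$-wave region, found in Ref. [10] with an edge-localized trial state, also holds at zero range. Take $K=1$, $B=B_p$ and $\Gamma(1+\delta)=t\phi_\tau(\delta)$. Equation (7) gives $d_p(1+\delta)=O(\delta)$, so as $\tau\to0$

$$\mathcal M[F,\Gamma]\to\mathcal M[F,0]-2\sqrt2\,t\int\frac{kF(k)\,dk}{2u\varepsilon_k+B_p}.$$

This is negative for a positive bump $F$ at $k>1$ and large $t$. It stays negative for slightly larger $B$, so $B_3>B_p$ always.

Consequently, the $ab$ pair is lowest if and only if $\mathcal M_{K,B_s}\ge0$ for all $K$ and both trimer configurations. Otherwise a trimer lies strictly below all pairs. By monotonicity in $g_p$, there is a single boundary $g_p^c(g_s)\in[-\infty,\infty)$, and the pair region is $g_p\le g_p^c(g_s)$.

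### B. Weak-coupling case

Let $B\to0$ with $\sigma=\ln(B/B_s)\ge0$ and $\rho=\ln(B/B_p)\ge0$ fixed. We write $K=1+BP$. The spectator momenta are $1+Bx$ in $F$ and $1+By$ in $\Gamma$, with $x,y>0$. Linearizing the dispersion gives the edge form

$$\begin{aligned}\mathcal E={}&\int(2\sigma+D_s)F^2\,dx+\frac1u\int(\rho+D_p)\Gamma^2\,dy\\&+\iint X\,F(x)F(x')\,dx\,dx'-2\sqrt2\iint Y\,F(x)\Gamma(y)\,dx\,dy,\end{aligned} \tag{10}$$

where

$$\begin{aligned}D_s&=\ln\big(1+ux+u|P-x|\big)+\ln\big(1+ux+(1-u)|P-x|\big),\\ D_p&=\ln\big(1+(1-u)y+u|P-y|\big),\\ X&=\frac{\theta(x+x'-P)}{1+x+x'-(1-u)P},\qquad Y=\frac{\theta(x+y-P)}{1+2ux+y-uP}.\end{aligned} \tag{11}$$

We call $(\sigma,\rho)$ *stable* if $\mathcal E\ge0$ for all $P$, $F$ and $\Gamma$.

At $\sigma=0$ the diagonal term vanishes at $x=P=0$. Errors must therefore be measured in the weaker norm

$$\mathcal N[\Phi]=\int wF^2+\Big(\int_0^1F\Big)^2+\int\Gamma^2,\qquad w=\min(1,\ \sigma+x+|P|). \tag{12}$$

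Appendix B proves the following for every $u\in(0,1)$ and all sufficiently small $B$.

- **(i)** If $(\sigma,\rho)$ is unstable, $\mathcal M_{K,B}$ takes a negative value at some $K$.
- **(ii)** If $\mathcal E\ge c_0\mathcal N$ for all $P$ with some $c_0>0$, then $\mathcal M_{K,B}\ge0$ for all $K$.
- **(iii)** $\mathcal M_{K,B}\ge0$ whenever $\big||K|-1\big|\ge CB$.

By (iii), a weakly coupled trimer can undercut the pairs only in an exponentially narrow window around $K=\pm k_{\rm F}$. It never does so at $K=0$.

**Universal trimer energy.** Let $g_s\to0$ at fixed $r=B_p/B_s$. Then

$$\frac{B_3}{B_s}\to\beta_u(r)=\inf\Big\{\beta\ge\max(1,r):\ \big(\ln\beta,\ \ln(\beta/r)\big)\text{ is stable}\Big\}. \tag{13}$$

To see this, note first that $\beta_u$ is finite, because $X$ and $Y$ are bounded operators by Hilbert's inequality [14]. For $\max(1,r)\le\beta<\beta_u$, statement (i) gives $B_3\ge\beta B_s$. For $\beta>\beta_u$, both $\sigma$ and $\rho$ exceed their values at a stable point. Then $\mathcal E\ge c_0\|\Phi\|^2\ge c_0\mathcal N/2$ for some $c_0>0$, and (ii) gives $B_3\le\beta B_s$. This proves result 2.

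**Stability of the $ab$ pair.** The boundary is governed by

$$\rho_c(u)=\inf\{\rho:\ (0,\rho)\text{ is stable}\}.$$

We now show that $\rho_c<\infty$ for $1/3\le u\le2/3$. This range contains both configurations when $m_a/m_b\le2$.

The difficulty is that the exchange kernel $X$ is not positive when $P>0$. As in stability proofs for point interactions [15], we separate a positive part from it. Write $s=x+x'$ and $X=X_++R$, with $X_+=1/(1+s)$. Then

$$\langle F,X_+F\rangle=\int_0^\infty e^{-t}\Big(\int Fe^{-xt}dx\Big)^2dt\ge0. \tag{14}$$

We claim that, for every real $P$,

$$J\equiv\iint\frac{R^2\,dx\,dx'}{D_s(x)D_s(x')}\le9\ln\frac32-3+\frac13<0.983. \tag{15}$$

At $P=0$ we have $R=0$. For $P<0$, put $a=(1-u)|P|$. Then $D_s\ge\ln(1+a)$ and

$$\iint R^2\le\int_0^\infty\frac{a^2\,ds}{(1+s)(1+s+a)^2}=\ln(1+a)-\frac a{1+a}\le\frac12\ln^2(1+a).$$

The last step is $L-1+e^{-L}\le L^2/2$ with $L=\ln(1+a)$. Thus $J\le1/2$.

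For $P>0$, put $L=\ln(1+P)$ and treat $s<P$ and $s>P$ separately.

*The region $s<P$.* Here $R=-1/(1+s)$. The function $D_s$ is concave on $[0,P]$, with $D_s(0)\ge L$ and $D_s(P)=2\ln(1+uP)\ge2L/3$. Hence $D_s(x)\ge L(1-x/3P)$, and this region contributes at most

$$\frac1{L^2}\int_0^P\frac{s\,ds}{(1+s)^2(1-s/3P)}\le\frac1{L^2}\int_0^P\frac{s\,ds}{(1+s)^2}\int_0^1\frac{2t\,dt}{1-t/3}\le9\ln\frac32-3.$$

The first step is Chebyshev's inequality [14] for a decreasing and an increasing function, with the measure $s\,ds$. The second uses $L-1+e^{-L}\le L^2/2$ again.

*The region $s>P$.* Here

$$R=\frac{(1-u)P}{(1+s)[1+s-(1-u)P]}.$$

Put $b=1+P/3$, so that $D_s\ge2\ln b$ everywhere. Also put $\mu=\sup_{s\ge P}s/(1+s)^2\le\min(1/4,1/P)$. Then $\int_P^\infty sR^2ds\le4P^2\mu/(9b)$, and this region contributes at most

$$\mu\frac{(b-1)^2}{b\ln^2b}\le\mu\frac{(b+1)^2}{4b}\le\mu\Big(1+\frac P{12}\Big)\le\frac13.$$

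We used $(b-1)/\ln b\le(b+1)/2$. This proves Eq. (15).

The Cauchy–Schwarz inequality gives $|\langle F,RF\rangle|\le\sqrt J\int D_sF^2$, so

$$\int D_sF^2+\langle F,XF\rangle\ge\langle F,X_+F\rangle+0.008\int D_sF^2. \tag{16}$$

The right side controls $\mathcal N[F,0]$. Indeed, $x+|P-x|\ge(x+|P|)/2$ implies $D_s\ge cw$. For $1\le t\le2$, the Cauchy–Schwarz inequality also gives

$$\Big(\int Fe^{-xt}dx-\int_0^1F\Big)^2\le C\int wF^2.$$

By Eq. (14), the right side of Eq. (16) is therefore at least $c\,\mathcal N[F,0]$.

Finally, $\|YF\|^2\le C\mathcal N[F,0]$ by Eq. (B3). Completing the square in $\Gamma$ shows that $\mathcal E\ge c\,\mathcal N$ for all $P$ once $\rho$ is large enough. Hence $\rho_c<\infty$.

**The boundary.** A lower bound on $\rho_c$ holds for every $u$. Take $\sigma=P=0$ and $F=\phi_\tau$, let $\tau\to0$, and minimize over $\Gamma$. This gives

$$\mathcal E\to1-2u\int_0^\infty\frac{dy}{(1+y)^2[\rho+\ln(1+y)]}=1-2u\,e^\rho E_1(\rho),$$

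where $E_1$ is the exponential integral. Using $e^\rho E_1(\rho)>\frac12\ln(1+2/\rho)$ [16], we find

$$\rho_c(u)\ge\frac2{e^{1/u}-1}. \tag{17}$$

Now let $1/3\le u\le2/3$ and $\rho>\rho_c$. The form $\mathcal E$ is affine in $\rho$. It is nonnegative at $\rho_c$ and at least $c\,\mathcal N$ at large $\rho$, so interpolation gives the hypothesis of (ii). For $\rho<\rho_c$, statement (i) applies. The critical ratio $B_p/B_s$ of each configuration therefore tends to $e^{-\rho_c(u)}$.

Inserting Eq. (3), we obtain result 3. For $1\le m_a/m_b\le2$ and $g_s\to0$,

$$\boxed{\,g_p^c=-\frac1{g_s}+g_0+o(1),\qquad g_0=\frac1\pi\Big\{2-\max_{u=u_a,u_b}\big[\rho_c(u)+\ln2u\big]\Big\}\,} \tag{18}$$

with $g_0$ finite. On the pair side of this line, neither trimer has a state below the $ab$ pair at any total momentum.

To leading order the boundary is $k_{\rm F}^2a_s|a_p|=1$ with $a_p<0$, independently of the masses. For $m_a/m_b=2$, Eq. (17) gives $g_0<0.37$. The weakest-coupling boundary point of Ref. [10] is $(g_s,g_p)=(0.61,-1.5)$, for which $g_p+1/g_s\approx0.14$. This is compatible with the bound, although that point has a finite cutoff and is not asymptotic.

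**The two configurations.** At $P=0$, rescaling $x\to x/2u$ together with the amplitudes turns Eq. (10) into

$$\begin{aligned}\mathcal E={}&\int\Big[2\sigma+\ln(1+x)+\ln\Big(1+\frac x{2u}\Big)\Big]F^2+\int[\rho+\ln(1+y)]\Gamma^2\\&+\iint\frac{F(x)F(x')}{2u+x+x'}-2\iint\frac{F(x)\Gamma(y)}{1+x+y}.\end{aligned}$$

The first term decreases with $u$. So does the third, by a representation like Eq. (14), and so does $\rho$, since $B_p\propto u$. In the weak-coupling limit at $K=k_{\rm F}$, the $abb$ trimer is therefore at least as deep as the $aab$ trimer for every mass ratio. This accounts for the ordering found numerically in Ref. [10].

### C. Strong-coupling and large-mass-ratio cases

Here we consider the $aab$ configuration with $B=B_s$ and $\Gamma=0$. A negative value of $\mathcal M$ then implies $g_p^c=-\infty$.

Measure momenta in units of $\sqrt{B_s}$. The binding energy becomes $1$ and the Fermi momentum becomes $h=B_s^{-1/2}$. For fixed $K$ and a bounded, compactly supported $F$, the form is continuous in $h\ge0$ and $0\le u\le1/2$, by dominated convergence.

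At $h=0$ we recover the vacuum problem, which has a trimer below the dimer for $m_a>m_b$ [7]. The form is then negative for some such $F$, and it remains negative for small $h$. Thus, for any unequal masses, the pair region ends at a finite $g_s$.

To prove result 4, we need a bound on $u$ that is uniform in $g_s$. We use two trial functions.

*Small $B_s$.* Take the edge form with $u=0$ and $P=2$, for which $D_s=\ln(1+|2-x|)$ and $X=\theta(s-2)/(s-1)$. Choose

$$F(x)=\phi_\tau(x-2)-\frac{\theta(1-x)}{(1+x)\ln3}.$$

As $\tau\to0$, the first piece has no diagonal cost, and its exchange term tends to $1/3$. The second piece has no exchange term with itself, because $s<2$ on its support. Its diagonal cost is at most $1/(2\ln3)$. The cross term tends to $-1/\ln3$. Hence

$$\lim_{\tau\to0}\mathcal E\le\frac13-\frac1{2\ln3}<0. \tag{19}$$

Fix a small $\tau$. By Eq. (6) and the explicit form of $G$, the full form converges to this edge form as $B_s$ and $u$ tend to zero jointly. There are therefore $B_0,u_0>0$ such that $\mathcal M<0$ for $B_s\le B_0$ and $u\le u_0$.

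*Remaining couplings.* For $B_s\ge B_0$ we have $h\le h_0=B_0^{-1/2}$. At $u=0$, in the rescaled units, the propagator is $\theta_1\theta_2G_h(k_3)$, and

$$G_h(k)=\frac{\theta(|k|-h)}{1+(k^2-h^2)/2},\qquad d_s=\int_{|k-Q|<h}G_h(k)\,dk.$$

Let $\ell=h_0+1$. Take $F=+1$ on $K/2+[D,D+\ell]$ and $F=-1$ on $K/2-[D,D+\ell]$. This is the antisymmetric state of two heavy atoms sharing a light one. For large $K$ its exchange term is

$$2\int_0^\ell\!\!\int_0^\ell\big[G_h(2D+y+y')-G_h(y-y')\big]\,dy\,dy'.$$

For large $D$, this is below a negative constant uniformly in $h\in[0,h_0]$. With $D$ fixed, $d_s\to0$ uniformly on the support of $F$ as $K\to\infty$. We can thus fix $D$ and $K$ so that $\mathcal M<0$ at $u=0$ for all $h\le h_0$.

Uniform continuity extends this to $u\le u_1$ for some $u_1>0$. Result 4 follows with $\nu_0=1/\min(u_0,u_1)$.

Some restriction on the mass ratio in Eq. (18) is therefore necessary. The Fermi sea also changes the role of mass imbalance. Without the $p$-wave interaction, any imbalance produces a trimer in vacuum. At weak coupling in the medium, no ratio up to two produces a trimer below the pair, whereas a sufficiently large one does.

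## IV. SUMMARY AND PERSPECTIVES

We have analyzed the pair–trimer phase diagram of Ref. [9] at zero range and for all trimer momenta. At weak coupling the trimer energy is universal. For mass ratios up to two, including those of Refs. [8–10], the $s$-wave pair region survives and has the asymptotic boundary (18). For sufficiently large mass ratios it disappears at every coupling.

The constant $g_0$ is characterized exactly by Eq. (10) and bounded above through Eq. (17), but we have no closed form for it. We have not evaluated $\nu_0$, and the survival of the pair region for $2<m_a/m_b\le\nu_0$ remains open.

All statements concern pairs and trimers above inert Fermi seas. They do not include particle–hole excitations, which matter for the many-body phases in one dimension, or the quartets of Ref. [10]. A four-body version of the edge form would be a natural way to study those quartets at weak coupling.

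## APPENDIX A: KERNEL BOUNDS AND REMOVAL OF THE CUTOFF

**Diagonal terms.** Convexity of $1/t$ gives

$$G\le\theta_2\theta_3\Big[\frac u{\varepsilon_{k_2}+B'}+\frac{1-u}{\varepsilon_{k_3}+B'}\Big].$$

Hence $\int dk_2\,G\le I(B')$, which is the first bound in Eq. (8).

For the second, put $z=B''/u$ and $\omega=p^2+Q^2/4=1+\varepsilon_{k_1}+\varepsilon_{k_2}$. Then

$$u\,d_p=-\pi g_p+\int dp\Big[1-\frac{p^2\theta_1\theta_2}{\omega-1+z}\Big].$$

The blocked set of $p$ has length at least $2$. Using $p^2\le\omega$ in the numerator, we get

$$u\,d_p\ge2-\pi g_p-(1-z)\int\frac{\theta_1\theta_2\,dp}{\varepsilon_{k_1}+\varepsilon_{k_2}+z}. \tag{A1}$$

If $z<1$, convexity bounds the last integral by $2f(z)$.

If $z\ge1$, we instead replace $\omega$ by $p^2$ in the denominator. The fraction $p^2/(p^2-1+z)$ is nondecreasing in $|p|$, so its integral over the blocked set is at least its integral over $|p|<1$.

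In both cases $u\,d_p\ge2-\pi g_p-2(1-z)f(z)$. By Eq. (2), the right side equals

$$u\int_{|p|>1}p^2\Big[\frac1{2u\varepsilon_p+B_p}-\frac1{2u\varepsilon_p+B''}\Big]dp\ \ge\ \ln\frac{B''}{B_p},$$

where we used $p^2|dp|\ge|d\varepsilon_p|$.

**Off-diagonal terms.** Let $S=\delta_{k_1}+\delta_{k_2}+\delta_{k_3}$. Then $T\ge\bar u(S+S^2/6)$ and $|p|\le1+S/2$, so

$$(1+|p|)G\le\frac3{\bar uS}.$$

Hilbert's inequality states that the kernel $1/(\delta+\delta')$ has norm $\pi$ on the half-line. Applying it for each choice of signs of the two momenta gives $\|W\|\le C$, uniformly in $K$ and $B$.

**The limit $\Lambda\to\infty$.** Fix $K$ and $B>\max(B_s,B_p)$. In this paragraph constants may depend on all fixed parameters, but not on $\Lambda$.

The cutoff only increases $d_s$, so $d_s\ge c$. For a large spectator momentum $q=k_3$, we have $T+B=u(p^2+\lambda^2)$ with $\lambda\ge c|q|$. The cut-off integral in $d_p$ is then at least $(2\lambda/u)\arctan(\Lambda/\lambda)$. For bounded $q$ it converges uniformly. Hence, for large $\Lambda$,

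$$d_p\ge c\min(\Lambda,\ 1+|q|).$$

Let $k,q$ be the two arguments of a kernel, and put $\varrho^2=1+k^2+q^2$. We have $G\le C\varrho^{-2}$ and $|p|\le C\varrho$, and $|p|\le\Lambda$ in the $p$-wave term. The squared kernel of $d^{-1/2}Wd^{-1/2}$, where $d={\rm diag}(d_s,d_p)$, is therefore bounded by

$$C\big[\varrho^{-3}+\varrho^{-2}(1+|q|)^{-1}\big].$$

This bound is integrable and independent of $\Lambda$. By dominated convergence, the operator converges in Hilbert–Schmidt norm, and its limit is continuous in $B$.

The form $\mathcal M$ takes a negative value exactly when this compact operator has an eigenvalue below $-1$. Its norm tends to zero as $B\to\infty$, because $\iint G^2\to0$ and $d_p\to\infty$ uniformly.

Moreover, $\mathcal M[\Phi]$ is strictly increasing in $B$ for $\Phi\ne0$. Indeed, if $\Xi\equiv0$, letting $p\to\infty$ gives $\Gamma=0$, and letting $k_2\to\infty$ then gives $F=0$.

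Thus the lowest eigenvalue crosses $-1$ exactly at $B_3(K)$, whenever $B_3(K)>\max(B_s,B_p)$. The eigenvector gives a square-integrable wave function $G\Xi$, and the finite-cutoff crossings converge to $B_3(K)$.

## APPENDIX B: REDUCTION TO THE EDGE FORM

By parity we may take $K\ge0$. Fix $N>1$. In either channel, call a spectator momentum $k$ *near* if $\delta_k+|K-k|<NB$, and *far* otherwise. For small $B$, a near momentum has the form $1+Bx$ with $x+|P-x|<N$.

We split $\Phi=\Phi_n+\Phi_f$ accordingly. We use the measure $dk/B$ and multiply kernels by $B$, which leaves operator norms unchanged.

**1. Far momenta.** For $k_2+k_3=Q$ and $b>0$,

$$\int\frac{\theta_2\theta_3\,dk_2}{b+u\varepsilon_{k_2}+(1-u)\varepsilon_{k_3}}\le I(b+\bar u|Q|)+\frac1{\bar u}. \tag{B1}$$

If the two momenta have opposite signs, their distances $\delta$ from the Fermi points differ by $|Q|$. The denominator is then at least $b+\bar u|Q|$ plus the smaller $\varepsilon$, which gives the first term. Equal signs occur on an interval of length $|Q|-2$, where the denominator exceeds $\bar u(|Q|-2)$. This gives the second term.

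Apply Eq. (B1) to $d_s$. Apply it also, with weights $1/2$, to Eq. (A1) after bounding $1-z$ by $1$. Since $I(b)=2\ln(2/b)+o(1)$ and $B_s,B_p\le B$, all far momenta satisfy

$$d_s\ge2\ln(1+\bar uN)-\frac1{\bar u}-o(1),\qquad u\,d_p\ge\ln(1+\bar uN)-1-o(1). \tag{B2}$$

Both diagonal terms thus exceed any prescribed $L_0$ if $N$ is large and $B$ is then small. If $|P|\ge N$, there are no near momenta. Taking $L_0>\|W\|$ proves (iii).

**2. An estimate at the Fermi point.** Let $V(z,x)$ be a kernel with operator norm at most $A$. Suppose that a function $V_0(z)$ satisfies $\|V_0\|\le A$ and

$$\|V(\cdot,x)-V_0\|^2\le A^2(x+|P|)\qquad\text{for }x,|P|\le1.$$

Then

$$\|VF\|^2\le CA^2\,\mathcal N[F,0]. \tag{B3}$$

For $|P|\ge1$, and for the part of $F$ with $x>1$, this holds because $w=1$. For the remaining part, write

$$VF=V_0\int_0^1F+\int_0^1(V-V_0)F\,dx$$

and apply the Cauchy–Schwarz inequality.

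The kernel $Y$ satisfies these conditions with $V_0=1/(1+y)$ and $A=C$. Its step function removes an interval of length at most $|P|$, and elsewhere $|Y-V_0|\le C(x+|P|)/(1+y)^2$.

The exact kernels $BG$ and $BpG$ also satisfy them with $A=C$. Let $z$ be the outgoing spectator momentum, and let $V_0$ be the kernel at $x=P=0$. Then $|V_0|\le B|z|/(B+\varepsilon_z)$, which has bounded norm.

The third momentum is $-z+B(P-x)$. Blocking therefore removes an interval of scaled length at most $x+|P|$, on which $V_0$ is bounded. Elsewhere $T\ge\bar u\varepsilon_z$ and $|T-\varepsilon_z|\le CB(x+|P|)|z|$, so

$$|V-V_0|\le C(x+|P|)\frac{B^2z^2}{(B+\varepsilon_z)^2}.$$

The last fraction has bounded norm in the measure $dz/B$. Together with $\|W\|\le C$, this gives

$$\|W\Phi_n\|^2\le C_1\,\mathcal N[\Phi_n], \tag{B4}$$

where $C_1$ is independent of $N$ and $B$.

**3. Near momenta.** In this step $N$ is fixed, and constants may depend on it.

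Put $v=|P-x|$. The logarithmic formula for $f$ shows that each term $2f$ in Eq. (6) equals

$$\ln(2/B)-\ln(1+ux+\alpha v)$$

plus a remainder. This remainder and its first derivatives in $x$ and $v$ are $O(B\ln B)$. We subtract the value at $x=v=0$, where the two terms sum to $I(B)$. Expanding Eq. (7) in the same way, we find

$$d_s=2\sigma+D_s+o(1)\,w,\qquad u\,d_p=\rho+D_p+o(1).$$

Momentum conservation is linear. The kernels $BG$ and $BpG$ therefore have exactly the step functions of $X$ and $Y$. The factors multiplying these steps differ by smooth functions which, with their derivatives, are $O(B)$.

For the $Y$ term, Eq. (B3) with $A=O(B)$ bounds the error by $O(B)\mathcal N$.

For the $X$ term the same bound is immediate if $|P|\ge1/2$, since then $w\ge1/2$. If $|P|<1/2$, the error kernel is $e-\theta(P-s)e$, where $e$ is smooth on the whole square $[0,N]^2$.

The second piece is present only for $P>0$. It has norm $O(BP)$ and is supported where $w\ge P$, so it contributes $O(B)\mathcal N$. For the first piece, write

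$$e(x,x')=e(0,0)+[e(x,0)-e(0,0)]+[e(0,x')-e(0,0)]+O(Bxx').$$

Both $(\int F)^2$ and $(\int x|F|)^2$ are at most $C\mathcal N$, so this piece also contributes $O(B)\mathcal N$. Altogether, uniformly in $P$,

$$\mathcal M[\Phi_n]=\mathcal E[\Phi_n]+o(1)\,\mathcal N[\Phi_n]. \tag{B5}$$

**4. Conclusion.** If $\mathcal E$ takes a negative value, it does so on a compactly supported function. Choosing $N$ large enough to contain its support, Eq. (B5) proves (i).

Under the hypothesis of (ii), Eqs. (B2), (B4) and (B5) give, for small $B$,

$$\mathcal M[\Phi]\ge\frac{c_0}2\mathcal N[\Phi_n]-2\sqrt{C_1\mathcal N[\Phi_n]}\;\|\Phi_f\|+(L_0-\|W\|)\|\Phi_f\|^2.$$

The right side is nonnegative if $L_0-\|W\|\ge2C_1/c_0$. Since $C_1$ does not depend on $N$, we can first choose $N$ to meet this condition and then take $B$ small. This proves (ii).
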